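\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.} }
\newcommand{\step}[1]{\smallskip\noindent{\it #1.} }
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf THE CRITICAL EXPONENT AND THE GROWTH OF $h$-PRIMITIVE SETS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set of integers is $h$-primitive if none of its elements divides the product of $h$ others. For every $h\ge2$ we prove that the primes maximize $\sum a^{-\lambda}$ among such sets exactly when $\lambda\ge 1/h$. This settles the critical exponent problem of Chan, Lichtman and Pomerance. We also answer two questions of Pach and S\'andor. We give an asymptotic formula for the amount by which an $h$-primitive subset of $\{1,\dots,n\}$ can exceed $\pi(n)$, for fixed and for growing $h$. We show that an infinite $h$-primitive set which does not fall behind the primes exceeds $\pi(n)$ by at most $n^{O(h^{-\log^* n})}$, and that this bound is best possible.
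\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and $A(n)=A\cap[n]$. The $j$th prime is $p_j$, and $h\ge 2$ is always an integer. A set $A$ of integers greater than 1 has property $P_h$, or is \emph{$h$-primitive}, if none of its elements divides a product of at most $h$ distinct other elements. (If $|A|>h$, it is enough to test products of exactly $h$ elements.) The set is \emph{strongly $h$-primitive} if this remains true when the other elements may be repeated. It is \emph{lcm $h$-primitive} if no element divides the least common multiple of at most $h$ others; this is the weakest of the three conditions. The primes satisfy all three, and our subject is how far they are from being extremal.

Let $F_h(n)$ be the largest size of an $h$-primitive subset of $[n]$. Erd\H os \cite{E38} found the order of magnitude of $F_2(n)-\pi(n)$ in 1938. Larger values of $h$ were studied by Chan, Gy\H ori and S\'ark\"ozy \cite{CGS}, by Chan \cite{Chan}, and by Pach and S\'andor \cite{PS}.

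\begin{theorem}[Pach and S\'andor, 2018]\label{old1}
If $h\le\sqrt{\log n/(12\log\log n)}$, then
$$0.2\,\frac{n^{2/(h+1)}}{\log^2n}\le F_h(n)-\pi(n)\le 379.2\,\frac{n^{2/(h+1)}}{\log^2n}.$$
\end{theorem}

So the primes are not quite the largest example. They do become optimal when small integers are given enough weight. The \emph{critical exponent} $\tau_h$ is the least $\lambda$ such that
$$\sum_{a\in A(n)}a^{-\lambda}\le\sum_{p\le n}p^{-\lambda}$$
for every $n$ and every $h$-primitive set $A$. The exponents $\tau_h^{\rm (s)}\le\tau_h\le\tau_h^{\rm (lcm)}$ are defined in the same way for the two variants. For ordinary primitive sets, Banks and Martin \cite{BM} proved that $\tau_1=1.1403\ldots$. For $h\ge2$ the following was shown in \cite{CLP1,CLP2}.

\begin{theorem}[Chan, Lichtman and Pomerance]\label{old2}
We have $\tau_2\le0.7983$, and for every $h\ge2$
$$\frac1h\le\tau_h^{\rm (s)}\le\frac{3\log h}{h},\qquad \tau_h\le\frac{1.5}{\log p_h},\qquad \tau_h^{\rm (lcm)}\le\frac{1.7}{\log p_h}.$$
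\end{theorem}

In \cite{CLP2} it is left open to find $\tau_2$, and to narrow the gap between $1/h$ and $1.5/\log p_h$. Our first theorem determines all of these exponents.

\begin{theorem}\label{crit}
Let $A$ be a finite lcm $h$-primitive set, and let $\mathcal P(A)$ be the set of primes dividing some element of $A$. Then for every $\lambda\ge1/h$,
$$\sum_{a\in A}a^{-\lambda}\le\sum_{p\in\mathcal P(A)}p^{-\lambda}.$$
Consequently $\tau_h^{\rm (s)}=\tau_h=\tau_h^{\rm (lcm)}=1/h$ for every $h\ge2$.
\end{theorem}

Next we return to $F_h(n)$. Pach and S\'andor \cite[Problem 2]{PS} asked whether Theorem~\ref{old1} can be replaced by an asymptotic formula. For $h=2$ the question goes back to Erd\H os (see \cite{Bloom}), and Chojecki \cite{Choj} recently answered it for strongly 2-primitive sets, with the constant $27/2$. To describe the general constant, let
$$\Delta=\{x\in(0,\infty)^{h+1}:\ x_1x_2\cdots x_{h+1}\le1\}.$$
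Call a Borel measure $\mu$ on $\Delta$ \emph{admissible} if it is invariant under permutations of the coordinates and its projection to the first two coordinates is at most Lebesgue measure. Put
$$d_h=\frac{h+1}{h}\,\sup\{\mu(\Delta):\ \mu\text{ is admissible}\}.$$

\begin{theorem}\label{size}
Let $n\to\infty$, let $h\ge2$ be fixed or depend on $n$, and put $s=n^{1/(h+1)}/\log n$.
\begin{itemize}
\item[(i)] If $s/h\to\infty$, then $F_h(n)=\pi(n)+(d_h+o(1))s^2$.
\item[(ii)] If $s\to\infty$ and $s/h\to0$, then $F_h(n)=\pi(n)+(e+o(1))s$.
\end{itemize}
The constants satisfy $d_2=27/2$, $e^2<d_h<\infty$ and $\lim_{h\to\infty}d_h=e^2$. Moreover, for all $h$ and $n$ we have $F_h(n)=\pi(n)$ if and only if $n<p_1p_2\cdots p_{h+1}$.
\end{theorem}

Write $h=\theta\log n/\log\log n$. Then part (i) covers $\theta\le1/2-\eps$, part (ii) covers $1/2+\eps\le\theta\le1-\eps$, and the last statement covers $\theta\ge1+\eps$. Part (i) also holds for both variants of the definition. We have no closed form for $d_h$ when $h\ge3$. We know of no published proof of (i) for a fixed $h\ge 3$, although this case may have arisen in the online discussion of \cite{Bloom}.

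An infinite set cannot stay this far ahead of the primes. The following bounds are from \cite{PS}.

\begin{theorem}[Pach and S\'andor, 2018]\label{old3}
Every infinite $h$-primitive set satisfies $\liminf\,(|A(n)|-\pi(n))/n^\eps<\infty$ for all $\eps>0$. There is an $h$-primitive set with
$$|A(n)|\ge\pi(n)+\exp\left\{(\log n)^{1-c\sqrt{\log h/\log\log n}}\right\}$$
for all large $n$, where $c>0$ is an absolute constant.
\end{theorem}

They asked whether their construction is optimal up to the value of $c$ \cite[Problem 3]{PS}. It is not, and the true rate involves the iterated logarithm. Let $T_0=1$ and $T_{j+1}=e^{T_j}$, and let $\log^*n$ be the least $j$ with $n\le T_j$.

\begin{theorem}\label{inf}
Let $A$ be an lcm $h$-primitive set for which $|A(n)|-\pi(n)$ is bounded from below. Then there is a constant $C=C(A,h)$ such that
$$|A(n)|\le\pi(n)+n^{Ch^{-\log^*n}}\qquad\text{for every }n.$$
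Conversely, for every $C>0$ there is a strongly $h$-primitive set $A$ such that
$$|A(n)|\ge\pi(n)+n^{Ch^{-\log^*n}}\qquad\text{for every large }n.$$
\end{theorem}

The earlier upper bounds mostly start from a factorization of each element into at most $h$ parts, and conclude that one of the parts belongs to that element alone. We let the factorization depend on $A$, building it by the first-fit rule familiar from graph colouring. This produces many such divisors at once (Lemma~\ref{fit}), and all of our upper bounds rest on it. Own divisors are the analogue of the own subsets used for cover-free families by Erd\H os, Frankl and F\"uredi \cite{EFF}. Versions of Lemma~\ref{simple} occur in \cite{CLP2,PS}, and Lemma~\ref{reduce} refines a step in \cite{PS}. The use of near-optimal packings for cover-free families is due to Frankl and F\"uredi \cite{FF}.

Section 2 contains the proofs of Theorems \ref{crit} and \ref{size}. Theorem~\ref{inf} is proved in Section 3, and Section 4 lists some open questions.

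\section{Finite case}

Let $A$ be an lcm $h$-primitive set; in the first two lemmas it may be infinite. The \emph{components} of an integer are the prime powers in its canonical form. A divisor of $a\in A$ is \emph{own} if it divides no other element of $A$, and \emph{shared} otherwise. A divisor of $a$ that is a multiple of an own divisor is again own. Let $A^*$ be the set of those elements all of whose components are shared.

A pair $(m,q)$, where $q$ is a prime not dividing $m$, is a \emph{key} of $a$ if $mq^\alpha$ is an own divisor of $a$ for some $\alpha\ge1$. Of two numbers $mq^\alpha$ and $mq^\beta$ one divides the other. Hence no pair is a key of two different elements.

\begin{lemma}\label{simple}
There is an injection $a\mapsto p(a)$ from $A\setminus A^*$ to the primes such that $p(a)\mid a$, and $p(a)^{\alpha+1}\mid a$ whenever $p(a)^\alpha$ divides an element of $A^*$. In particular, $|A(n)|\le\pi(n)+|A^*(n)|$.
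\end{lemma}

\pf{Lemma \ref{simple}} Let $p(a)$ be the prime of an own component of $a$. Its exponent in $a$ is larger than its exponent in any other element of $A$, and all the claims follow. $\blacksquare$

\begin{lemma}\label{fit}
Let $a\in A^*$, and list its components in any order.
\begin{itemize}
\item[(i)] There are pairwise coprime divisors $b_1,\dots,b_{h+1}>1$ of $a$ such that $b_ic$ is own whenever $i<j$ and $c$ is a component of $b_j$.
\item[(ii)] There are a component $c$ of $a$ and pairwise coprime integers $m_1,\dots,m_h>1$, each a product of components preceding $c$, such that $cm_1,\dots,cm_h$ are all own.
\end{itemize}
\end{lemma}

\pf{Lemma \ref{fit}} We put the components into boxes one at a time. Each component goes into the first box whose product remains shared after it is added. If there is no such box, it opens a new one. Since every component is shared, the final products $b_1,\dots,b_u$ are shared. They are pairwise coprime and their product is $a$, so $a$ divides the least common multiple of at most $u$ other elements. Therefore $u\ge h+1$.

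Suppose that $c$ went into box $j$, and let $i<j$. Then $c$ times the product of box $i$ at that moment is own. This gives (i). For (ii), let $c$ be the component that opens box $h+1$, and let $m_1,\dots,m_h$ be the products of the boxes at that moment. $\blacksquare$

\medskip
If the components are listed in decreasing order of their primes, then (ii) gives $h$ distinct keys $(m_1,q),\dots,(m_h,q)$ of $a$ such that
\begin{equation}\label{keys}
qm_1\cdots m_h\mid a,\qquad m_i>1,\qquad\text{every prime factor of $m_i$ exceeds $q$}.
\end{equation}
For Theorem~\ref{crit} we need one numerical estimate.

\begin{lemma}\label{num}
For a prime $p$ put
$$S_h(p)=\sum_{q<p}q^{-1/h}\prod_{q<r<p}\frac r{r-1},$$
where $q$ and $r$ run over primes. Then $S_h(p)\le h\,p^{1-1/h}(1-p^{-1/h})$.
\end{lemma}

\pf{Lemma \ref{num}} The quantity $p^{1/h}S_h(p)$ is nonincreasing in $h$, while $h(1-p^{-1/h})=\int_0^{\log p}e^{-t/h}\,dt$ is increasing. So we may assume that $h=2$. We have to show that $S_2(p)\le\beta(p)$, where $\beta(x)=2\sqrt x-2$.

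For $x=v^2>1$ we have $\sqrt{x+3}\le v+1$, and hence
\begin{equation}\label{beta}
\frac{x}{x-1}\beta(x)+\frac1{\sqrt x}-\beta(x)=\frac2{v+1}+\frac1v\le\frac6{2v+1}\le\beta(x+3)-\beta(x).
\end{equation}
The cases $p=2,3$ are clear, since $S_2(2)=0$ and $S_2(3)=2^{-1/2}$. All further primes are congruent to $\pm1$ modulo 6, so $p_j\ge3j-5$. It is therefore enough to prove $S_2(p_j)\le\beta(3j-5)$ for $j\ge3$. For $j=3$ we have $S_2(5)=\frac32\cdot2^{-1/2}+3^{-1/2}<2=\beta(4)$. If the bound holds for $j$, then with $x=3j-5$ we get from \eqref{beta} that
$$S_2(p_{j+1})=\frac{p_j}{p_j-1}S_2(p_j)+\frac1{\sqrt{p_j}}\le\frac x{x-1}\beta(x)+\frac1{\sqrt x}\le\beta(x+3).\qquad\blacksquare$$

\pf{Theorem \ref{crit}} Each $a\in A$ will pass a total weight of at least $a^{-1/h}$ to its prime divisors, in such a way that no prime $p$ receives more than $p^{-1/h}$.

An element $a\notin A^*$ passes the weight $a^{-1/h}$ to $p(a)$. For $a\in A^*$ take the keys in \eqref{keys}. The inequality of the arithmetic and geometric means gives
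$$a^{-1/h}\le q^{-1/h}(m_1\cdots m_h)^{-1/h}\le\sum_{i=1}^h\frac{q^{-1/h}}{hm_i}.$$
We let $a$ pass the $i$th term of this sum to the largest prime factor of $m_i$.

Fix a prime $p$, and let $E\ge0$ be the largest exponent with which it occurs in an element of $A^*$ (with $E=0$ if it does not occur). A key that sends weight to $p$ has the form $(p^\alpha m,q)$, where $1\le\alpha\le E$, $q<p$, and all prime factors of $m$ lie strictly between $q$ and $p$. No key is used twice. By Lemma~\ref{num}, the weight that $p$ receives from $A^*$ is therefore at most
$$\frac{S_h(p)}h\sum_{\alpha=1}^Ep^{-\alpha}\le(1-p^{-1/h})\sum_{\alpha=1}^Ep^{1-\alpha-1/h}\le(1-p^{-1/h})\sum_{\alpha=1}^Ep^{-\alpha/h}=p^{-1/h}-p^{-(E+1)/h}.$$
By Lemma~\ref{simple}, at most one further element sends weight to $p$, and that element is at least $p^{E+1}$. So $p$ receives at most $p^{-1/h}$ in total.

Now let $\lambda\ge1/h$, and multiply the weights passed by $a$ by $a^{1/h-\lambda}$. Since $a^{1/h-\lambda}\le p^{1/h-\lambda}$ for $p\mid a$, each prime $p$ now receives at most $p^{-\lambda}$. This proves the inequality. Together with the bound $\tau_h^{\rm (s)}\ge1/h$ of Theorem~\ref{old2}, it determines the three exponents. $\blacksquare$

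\medskip
We turn to Theorem~\ref{size}. Our constructions use the following observation. Take a family of $k$-element sets of primes in which any two members have fewer than $k/h$ common elements. Then the products of the members, together with all unused primes, form a strongly $h$-primitive set. The families will come from the next two lemmas. The first is the construction of Kautz and Singleton \cite{KS}, which is also used in \cite{PS}.

\begin{lemma}\label{RS}
Let $q$ be a prime, let $1\le t\le k\le q$, and let $V_1,\dots,V_k$ be disjoint sets of size $q$. Then they have $q^t$ transversals, any two of which have fewer than $t$ common elements.
\end{lemma}

\pf{Lemma \ref{RS}} Identify each $V_i$ with $\mathbb F_q$. For every polynomial $f$ over $\mathbb F_q$ of degree less than $t$, take the transversal that meets $V_i$ in $f(i)$. Two such polynomials agree at fewer than $t$ points. $\blacksquare$

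\begin{lemma}[Kahn {\cite[Theorem 1.2]{Kahn}}]\label{kahn}
For every $r$ and $\eps>0$ there is a $\delta>0$ with the following property. Give nonnegative weights to the edges of a finite $r$-uniform hypergraph. Suppose that the edges through any vertex have total weight at most $1$, and that the edges through any two distinct vertices have total weight at most $\delta$. Then there is a matching whose size is at least $1-\eps$ times the total weight.
\end{lemma}

For the rest of this section let
$$k=h+1,\qquad y=n^{1/k},\qquad L=\log y,\qquad\text{so that}\qquad y/L=ks.$$

\begin{lemma}\label{const}
We have
$$\frac{h+1}h\left(\frac{h+1}{h-1}\right)^h\le d_h\le\frac{(h+1)^3}{2(h-1)}.$$
In particular $d_2=27/2$ and $e^2<d_h<\infty$.
\end{lemma}

\pf{Lemma \ref{const}} The two smallest coordinates of a point of $\Delta$ lie in the region $\{(u,v):\min(u,v)\max(u,v)^h\le1\}$, whose area is $(h+1)/(h-1)$. So an admissible measure has mass at most $\binom k2(h+1)/(h-1)$. This is the upper bound.

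For $l\ge1$, $\alpha>0$ and real $w$ we have
\begin{equation}\label{int}
\int_{t_1+\dots+t_l=w}e^{-\alpha\max t_i}\,dt_1\cdots dt_{l-1}=(l/\alpha)^{l-1}e^{-\alpha w/l}.
\end{equation}
Indeed, on the part where $t_l$ is the maximum, substitute $u_i=t_l-t_i\ge0$ for $i<l$. The Jacobian is $l$ and $t_l=(w+\sum u_i)/l$, and there are $l$ such parts.

Now write $x_i=e^{t_i}$, and let $\mu$ be the measure $e^{-(k-2)\max t_i}\,dt_1\cdots dt_{k-1}$ on the hyperplane $t_1+\dots+t_k=0$. It is symmetric, and by \eqref{int} its mass is $(k/(k-2))^{k-1}$. Omit $t_1$ and $t_2$ from the maximum, which can only increase the density, and apply \eqref{int} with $l=\alpha=k-2$. This shows that the projection of $\mu$ is at most $e^{t_1+t_2}\,dt_1dt_2=dx_1dx_2$. So $\mu$ is admissible, and the lower bound follows. $\blacksquare$

\begin{lemma}\label{reduce}
Let $A\subseteq[n]$ be lcm $h$-primitive, where $n\to\infty$ and $k^3\le\log n$. With $o(s^2)$ exceptions, each $a\in A^*$ has prime divisors $r_1<\dots<r_k$ such that every product $r_ir_j$ with $i\ne j$ is own. For $0<\eps<1$, only $O(\sqrt\eps\,k^2s^2)$ of these elements have $r_1<\eps y$. The estimates are uniform in $h$ and $\eps$.
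\end{lemma}

\pf{Lemma \ref{reduce}} Put $K=\log^3n$ and $z=y^2/K$. The assumption on $k$ gives $K^{2h+1}=y^{o(1)}$. At most $z=o(s^2)$ elements have an own divisor not exceeding $z$. Let $a\in A^*$ be any other element.

Apply Lemma~\ref{fit}(ii) with the components in decreasing order of size. Then $cm_i>z$ for all $i$, so $z^h<c^{h-1}n$, and hence $c>y/K^2$. Thus the $k$ largest components $c_1,\dots,c_k$ of $a$ all exceed $y/K^2$. Write $a=c_1\cdots c_ka'$. For each $l$ we have $c_la'\le yK^{2h}\le z$, so $c_la'$ is shared.

Given $i\ne j$, choose $l\notin\{i,j\}$. Then $a$ is the product of $h$ pairwise coprime factors: $c_ic_j$, $c_la'$, and the other $k-3$ of the components $c_1,\dots,c_k$. All but the first are shared, so $c_ic_j$ is own. If some $c_i$ is not a prime, then there are only $O((yK^{2h})^{3/2})=o(s^2)$ possibilities for the own divisor $c_ic_j$. This proves the first statement.

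The pair $(r_1,r_2)$ determines $a$, and we have $r_1>\sqrt y$ and $r_1r_2^h\le n$. If $x/2<r_1\le x\le y$, then $r_2\le y\sqrt{2y/x}$. By Chebyshev's estimate there are $O(\sqrt{x/y}\,(y/L)^2)$ such pairs. Summing over $x=2^{-j}\eps y$, $j\ge0$, gives the second statement. $\blacksquare$

\pf{Theorem \ref{size}} In the upper bounds, $A\subseteq[n]$ is lcm $h$-primitive. By Lemma~\ref{simple} it is enough to bound $|A^*|$.

\step{Upper bound for fixed $h$} Fix $0<\eps<1$. Let $\mathcal H$ be the family of those sets $\{r_1,\dots,r_k\}$ from Lemma~\ref{reduce} for which $r_1\ge\eps y$. Then $|A^*|\le|\mathcal H|+O_h(\sqrt\eps\,s^2)+o(s^2)$. Every pair of primes lies in at most one member of $\mathcal H$, and all the primes involved lie in $[\eps y,\eps^{-h}y]$.

For each of the $k!$ orderings of each member of $\mathcal H$, place a mass $1/((k-2)!\,(ks)^2)$ at the corresponding point $(r_1/y,\dots,r_k/y)$. This gives a symmetric measure on a fixed compact subset of $\Delta$, with total mass $(h/k)|\mathcal H|/s^2$. Its projection to the first two coordinates is supported on points $(p/y,p'/y)$ with $p,p'$ prime, and gives each of them mass at most $(ks)^{-2}$. By the prime number theorem the total masses are bounded, and every weak limit of these measures is admissible. Hence $\limsup|\mathcal H|/s^2\le d_h$. Letting $\eps\to0$ gives the upper bound.

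\step{Lower bound for fixed $h$} Fix $\eps>0$. Choose an admissible $\mu$ with $(k/h)\mu(\Delta)>d_h-\eps$. By restricting it, we may assume that it is supported on a cube $[1/R,R]^k$. Partition $[1/R,R]$ into finitely many intervals $I_i$ of positive length with $\sup I_i\le(1+\eps)\inf I_i$. Let $V_i$ be the set of primes in $(1+\eps)^{-1}yI_i$. Then $|V_i|\sim ks|I_i|/(1+\eps)$. Give each tuple in $V_{i_1}\times\dots\times V_{i_k}$ the weight
$$\gamma\,\frac{\mu(I_{i_1}\times\dots\times I_{i_k})}{|V_{i_1}|\cdots|V_{i_k}|},\qquad\text{where }\gamma=\frac{(ks)^2}{k(k-1)(1+\eps)^3}.$$
A tuple of positive weight has product at most $n$, because its box meets $\Delta$. We discard the tuples with a repeated entry, which carry $O(1/s)$ of the weight. The weight of a $k$-element set is the sum of the weights of its orderings.

By admissibility, the sets containing two given primes $p\in V_i$ and $p'\in V_j$ have total weight at most
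$$k(k-1)\gamma\,\frac{|I_i||I_j|}{|V_i||V_j|}=\frac{1+o(1)}{1+\eps}\le1.$$
The sets containing three given primes have total weight $O(1/s)$. Consider the $\binom k2$-uniform hypergraph whose vertices are the pairs of primes, and whose edges are the sets of pairs contained in a $k$-element set of positive weight. Lemma~\ref{kahn} applies to it. We obtain at least
$$(1-o(1))\gamma\mu(\Delta)\ge(1-o(1))(1+\eps)^{-3}(d_h-\eps)s^2$$
sets of $k$ primes, each with product at most $n$, any two of which have at most one common element. They use only $O(s)$ primes. Their products and the unused primes up to $n$ form the required set.

\step{Upper bound when $h\to\infty$ and $s/h\to\infty$} We claim that all but $o(s^2)$ elements of $A^*$ have divisors $b_1,\dots,b_k$ as in Lemma~\ref{fit}(i) that are all at least $y/k^{20}$. If $k^3\le\log n$, this follows from Lemma~\ref{reduce} with $b_i=r_i$ and $\eps=k^{-20}$. If $k^3>\log n$, take any divisors given by Lemma~\ref{fit}(i), and let $b<b'$ be the two smallest. Then $bb'$ is own and $b(b')^h\le n$. So the number of exceptions is at most
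$$\sum_{b<y/k^{20}}y\sqrt{y/b}\le2k^{-10}y^2\le2k^{-4}s^2.$$

Let $M$ be the number of remaining elements. For such an element $a$, let $N_a(u)$ be the number of $i$ with $b_i\le u$. Since $b_1\cdots b_k\le y^k$,
\begin{equation}\label{mass}
\int_1^{ey}N_a(u)\,\frac{du}u\ge\sum_{i=1}^k\log\frac{ey}{b_i}\ge k.
\end{equation}
Write $N_a=N_a'+N_a''$, where the two terms count the prime and the composite $b_i$. If $b_i$ and $b_j$ are primes, then their product is own. If $i<j$ and $b_j\le u$ is composite, then its least prime factor $q$ is at most $\sqrt u$, and $(b_i,q)$ is a key of $a$. Therefore
$$\sum_a\binom{N_a'(u)}2\le\binom{\pi(u)}2,\qquad\sum_a\binom{N_a''(u)}2\le u^{3/2}.$$
Using $N\le1+\sqrt{N(N-1)}$ and the Cauchy--Schwarz inequality, we get
$$\sum_aN_a(u)\le2M+\sqrt M\left(\pi(u)+2u^{3/4}\right).$$
The left side vanishes for $u<y/k^{20}$. Also $\int_1^{ey}(\pi(u)+2u^{3/4})\,du/u\sim ey/L=eks$. So summing \eqref{mass} over $a$ gives
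$$Mk\le2M(1+20\log k)+(e+o(1))ks\sqrt M.$$
Hence $M\le(e^2+o(1))s^2$.

\step{Upper bound in {\rm (ii)}} Now let $M=|A^*|$, and take the divisors of Lemma~\ref{fit}(i) for every $a\in A^*$. Inequality \eqref{mass} still holds. The $b_i$ are pairwise coprime, so $N_a''(u)\le\pi(\sqrt u)\ll\sqrt{\pi(u)}$.

Let $g_p$ be the number of elements for which the prime $p$ is one of the $b_i$. Two elements have at most one such prime in common, so $\sum_pg_p(g_p-1)\le M^2$. As before, this gives $\sum_aN_a'(u)=\sum_{p\le u}g_p\le\pi(u)+M\sqrt{\pi(u)}$. Finally,
$$\int_1^{ey}\sqrt{\pi(u)}\,\frac{du}u\ll\sqrt{y/L}=\sqrt{ks}=o(k).$$
Summing \eqref{mass} over $a$ now gives $Mk\le(e+o(1))ks+o(Mk)$. Hence $M\le(e+o(1))s$.

\step{Lower bounds when $h\to\infty$ and $s\to\infty$} Fix $0<\eps<1$, and let $q$ be a prime between $(e-2\eps)s$ and $(e-\eps)s$. For $1\le i\le k$ put $V_i=\{p_{(i-1)q+1},\dots,p_{iq}\}$. Since $kq\le y$, the prime number theorem gives $p_{iq}\le(1+o(1))iqL$ uniformly in $i$. So the product of any transversal of $V_1,\dots,V_k$ is at most
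$$k!\,\big((1+o(1))qL\big)^k=\big((1+o(1))kqL/e\big)^k\le y^k=n.$$

If $s/h\to\infty$, then $q\ge k$, and we apply Lemma~\ref{RS} with $t=2$. We get a strongly $h$-primitive subset of $[n]$ of size $\pi(n)+q^2-kq=\pi(n)+(1-o(1))q^2$.

For (ii), take the products of $q$ disjoint transversals, the squares of the $kq$ primes used, and all other primes up to $n$. These $\pi(n)+q$ numbers lie in $[n]$. None of the primes or squares divides the product of all the other numbers. The product of a transversal has $h+1$ prime factors, and each other number is divisible by at most one of them. So the set is $h$-primitive. In both cases we let $\eps\to0$.

\step{Conclusion} We have proved (ii). We have also shown that $(F_h(n)-\pi(n))/s^2$ tends to $d_h$ when $h$ is fixed, and to $e^2$ when $h\to\infty$ and $s/h\to\infty$. Letting $n$ grow fast enough with $h$, we see that $d_h\to e^2$. Part (i) follows, since every sequence of values of $h$ has a subsequence that is constant or tends to infinity. The other claims about $d_h$ are in Lemma~\ref{const}.

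By Lemma~\ref{fit}, an element of $A^*$ has at least $k$ distinct prime factors. So $F_h(n)=\pi(n)$ for $n<p_1\cdots p_k$. If $n\ge p_1\cdots p_k$, then $p_k^2\le n$ by Bertrand's postulate. The numbers $p_1\cdots p_k,\,p_1^2,\dots,p_k^2$ and the other primes up to $n$ then form an $h$-primitive set of size $\pi(n)+1$. $\blacksquare$

\section{Infinite case}

A set that keeps up with the primes can spend only as many primes as it has elements in $A^*$. We show that each use of this fact divides the exponent in the bound for $|A^*(n)|$ by almost $h$, at the cost of one exponentiation of the constant. The construction runs the same process backwards.

\pf{Theorem \ref{inf}} We begin with the upper bound. Suppose that $|A(n)|\ge\pi(n)-D$ for all $n$, where $D\ge1$. Let $Q$ be the set of primes dividing some element of $A^*$. In Lemma~\ref{simple}, an element with $p(a)=q\in Q$ is at least $q^2\ge2q$. So no element of $A(n)\setminus A^*$ is mapped to $Q\cap(n/2,n]$, and hence
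\begin{equation}\label{pay}
|Q\cap(n/2,n]|\le|A^*(n)|+D.
\end{equation}

Put $Z(\sigma)=\sum_{q\in Q}q^{-\sigma}$, and let $Z^{(J)}(\sigma)$ be the part of this sum with $q\le2^J$. For $0<\sigma\le2$ we have $1-2^{-\sigma}\ge\sigma/3$. Applying \eqref{pay} with $n=2,4,\dots,2^J$, we get
\begin{equation}\label{Z1}
Z^{(J)}(\sigma)\le\sum_{i=1}^J2^{-(i-1)\sigma}\big(|A^*(2^i)|+D\big)\le\frac{12}\sigma\Big(D+\sum_{a\in A^*(2^J)}a^{-\sigma}\Big).
\end{equation}
Taking the smallest $m_i$ in \eqref{keys}, we see that each $a\in A^*$ has a key $(m,q)$ with $qm^h\le a$. Here $q\in Q$, and $m>1$ is composed of primes of $Q$ larger than $q$. Therefore
\begin{equation}\label{Z2}
\sum_{a\in A^*(2^J)}a^{-\sigma}\le\sum_{q\in Q(2^J)}q^{-\sigma}R(q),\qquad R(q)=\prod_{r\in Q,\ r>q}(1-r^{-h\sigma})^{-1}-1.
\end{equation}

Define $\sigma_0=2$, $\eta_j=2^{-j-1}\sigma_j$ and $\sigma_{j+1}=(\sigma_j+\eta_j)/h$. This sequence is decreasing, and
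$$2h^{-j}\le\sigma_j\le2e\,h^{-j},\qquad\eta_j\ge(2h)^{-j}.$$
Write $Z_j=Z(\sigma_j)$, so that $Z_0<1$. Suppose that $Z_j$ is finite, and put
$$\sigma=\sigma_{j+1},\qquad\eta=\eta_j,\qquad W=3(Z_j+1)/\sigma,\qquad q_0=(48W/\sigma)^{1/\eta}.$$
We have $-\log(1-r^{-h\sigma})\le3r^{-h\sigma}/\sigma$ and $h\sigma=\sigma_j+\eta$. It follows that $R(q)\le\exp(Wq^{-\eta})-1$. So $R(q)\le e^W$ for every $q$, and $R(q)\le\sigma/24$ for $q>q_0$. Now \eqref{Z1} and \eqref{Z2} give
$$Z^{(J)}(\sigma)\le\frac{12}\sigma\left(D+q_0e^W\right)+\frac12Z^{(J)}(\sigma).$$
The sum $Z^{(J)}(\sigma)$ is finite, so we may subtract the last term and let $J\to\infty$. Thus $Z_{j+1}\le24(D+q_0e^W)/\sigma$.

Since $\log q_0\le48W/(\sigma\eta)$, there is a constant $c=c(h,D)\ge5$ such that the numbers $Y_j=2c^{j+1}(Z_j+1)$ satisfy
$$W\le Y_j/2,\qquad Z_{j+1}\le e^{Y_j/2}.$$
We also have $4c^{j+2}\le\exp(c^{j+1})\le e^{Y_j/2}$, and hence $Y_{j+1}\le e^{Y_j}$. So $Y_j\le T_{j+j_0}$ for all $j$, with a constant $j_0$. By \eqref{Z2},
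$$|A^*(n)|\le n^{\sigma_{j+1}}\sum_{a\in A^*}a^{-\sigma_{j+1}}\le n^{\sigma_{j+1}}Z_{j+1}e^W\le n^{\sigma_{j+1}}T_{j+j_0+1}.$$
For large $n$ choose $j=\log^*n-j_0-3$. Then $T_{j+j_0+1}<\log n\le n^{h^{-\log^*n}}$ and $\sigma_{j+1}\le2e\,h^{j_0+2}h^{-\log^*n}$. By Lemma~\ref{simple} this proves the upper bound for large $n$. The remaining values of $n$ are covered by increasing $C$.

\medskip
We now give the construction. Put $\rho_{-1}=1$, and for $i\ge0$ let
$$u_i=2^{i+2},\qquad L_i=\frac{u_i+3}{\rho_{i-1}},\qquad\rho_i=\frac{u_i}{hL_i}=\frac{u_i}{u_i+3}\cdot\frac{\rho_{i-1}}h.$$
Since $\prod_i(1+3/u_i)\le e^{3/2}<5$, we have
$$\rho_i\ge h^{-i-1}/5,\qquad u_i+3\le L_i\le35(2h)^i,\qquad L_{i+1}\ge2L_i.$$
Fix a large integer $\ell$; in particular, let $T_{i+\ell}\ge4L_{i+1}$ for every $i\ge0$. Define
$$J_0=\lceil2L_0T_\ell\rceil,\qquad J_{i+1}=\lfloor e^{J_i/L_i}\rfloor.$$
By induction $J_i\ge2L_iT_{i+\ell}$. Hence $J_i\ge8L_i^2$, and the sequence $J_i$ is increasing. We say that an integer $j$ has \emph{level} $i$ if $J_i<j\le J_{i+1}$.

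We build a block $B_j$ for each $j>J_0$ in turn. If $j$ has level $i$, put $y_j=j^{L_i}$ and $k_j=\lfloor j/\log y_j\rfloor$, and choose a prime $q_j\in[j^{u_i},2j^{u_i}]$. Then $2\le k_j\le j\le q_j$. Choose $k_jq_j$ primes from $(y_j/2,y_j]$ that were not used before, and call them primes of level $i$. This is possible for large $\ell$. Indeed, the blocks up to $B_j$ need at most $2j^{u_i+2}\le2y_j/j$ primes in total, while the interval contains at least $y_j/(3L_i\log j)$ primes and $L_i\le\sqrt j$.

Apply Lemma~\ref{RS} to these primes with $t=\lceil k_j/h\rceil$, and let $B_j$ be the set of products of the transversals. Then
\begin{equation}\label{block}
B_j\subseteq[1,e^j],\qquad|B_j|\ge q_j^{k_j/h}\ge e^{\rho_ij}j^{-u_i}.
\end{equation}
Let $A$ consist of all the blocks and all the unused primes. Different blocks use different primes and $h(t-1)<k_j$, so $A$ is strongly $h$-primitive.

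It remains to count the primes that were used. Those of level $i$ are at most $J_{i+1}^{L_i}\le e^{J_i}$. For $i\ge1$ they exceed $\frac12(J_i+1)^{L_i}\ge\frac12e^{2J_{i-1}}$. Those among them that are at most $x$ belong to blocks with $j<(2x)^{1/L_i}$, so their number is at most
\begin{equation}\label{used}
2(2x)^{(u_i+2)/L_i}\le4x^{\rho_{i-1}-1/L_i}.
\end{equation}

Let $n\to\infty$, put $j=\lfloor\log n\rfloor$, and let $i$ be the level of $j$. Then $i\to\infty$. Since $J_i\ge T_i$, the numbers $u_i$, $L_{i+1}$ and $1/\rho_i$ are all at most $J_i^{o(1)}$. The set $A(n)$ contains the block $B_j$ and also the block $B_{J_i}$, whose index has level $i-1$. We compare their sizes in \eqref{block} with the number of used primes up to $n$.
\begin{itemize}
\item The primes of level at least $i+2$ are larger than $n$.
\item By \eqref{used}, at most $4n^{\rho_i-1/L_{i+1}}=o(|B_j|)$ primes up to $n$ have level $i+1$.
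\item By \eqref{used} with $x=e^{J_i}$, there are $o(|B_{J_i}|)$ primes of level $i$.
\item There are at most $e^{J_{i-1}}\le(J_i+1)^{L_{i-1}}=o(|B_{J_i}|)$ primes of lower level.
\end{itemize}
Hence $|A(n)|-\pi(n)\ge|B_j|/2\ge n^{\rho_i/2}$ for large $n$. Finally $n>T_{i+\ell}$, so $\log^*n\ge i+\ell+1$, and
$$\frac{\rho_i}2\ge\frac{h^{-i-1}}{10}\ge\frac{h^\ell}{10}\,h^{-\log^*n}.$$
Choosing $\ell$ with $h^\ell\ge10C$ completes the proof. $\blacksquare$

\section{Questions}

Lemma~\ref{const} gives $32/3\le d_3\le16$, and its two bounds agree only for $h=2$.

\begin{problem}
Is there a closed form for $d_h$ when $h\ge3$? How fast does $d_h$ tend to $e^2$?
\end{problem}

Theorem~\ref{size} does not cover the transition between parts (i) and (ii). There the sets of $h+1$ primes are drawn from about $h^2$ primes, so the configurations involved are close to projective planes.

\begin{problem}
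Let $h\to\infty$ and $s/h\to\kappa$, where $0<\kappa<\infty$. For which $\kappa$ does $F_h(n)-\pi(n)$ have order $s^2$?
\end{problem}

Lemma~\ref{fit} treats one element at a time, and it does not apply when a product of several elements is forbidden to divide another product. In particular, the following question from \cite{PS} is not answered here.

\begin{problem}
Let $F_{2,3}(n)$ be the largest size of a subset of $[n]$ in which $a_1a_2\mid a_3a_4a_5$ has no solution in distinct elements. Does $\log(F_{2,3}(n)-\pi(n))/\log n$ converge, and to what limit?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BM} W. D. Banks and G. Martin, Optimal primitive sets with restricted primes, \emph{Integers} 13 (2013), A69.

\bibitem{Bloom} T. F. Bloom, Erd\H os Problem 793, {\tt erdosproblems.com/793}.

\bibitem{Chan} T. H. Chan, On sets of integers, none of which divides the product of $k$ others, \emph{European J. Combin.} 32 (2011), 443--447.

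\bibitem{CGS} T. H. Chan, E. Gy\H ori and A. S\'ark\"ozy, On a problem of Erd\H os on integers, none of which divides the product of $k$ others, \emph{European J. Combin.} 31 (2010), 260--269.

\bibitem{CLP1} T. H. Chan, J. D. Lichtman and C. Pomerance, A generalization of primitive sets and a conjecture of Erd\H os, \emph{Discrete Anal.} 2020:16.

\bibitem{CLP2} T. H. Chan, J. D. Lichtman and C. Pomerance, On the critical exponent for $k$-primitive sets, \emph{Combinatorica} 42 (2022); arXiv:2012.01677.

\bibitem{Choj} P. Chojecki, The second term for strongly 2-primitive sets, arXiv:2607.15306.

\bibitem{E38} P. Erd\H os, On sequences of integers no one of which divides the product of two others and on some related problems, \emph{Tomsk. Gos. Univ. Uchen. Zap.} 2 (1938), 74--82.

\bibitem{EFF} P. Erd\H os, P. Frankl and Z. F\"uredi, Families of finite sets in which no set is covered by the union of $r$ others, \emph{Israel J. Math.} 51 (1985), 79--89.

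\bibitem{FF} P. Frankl and Z. F\"uredi, Colored packing of sets, \emph{Ann. Discrete Math.} 34 (1987), 165--177.

\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996), 149--157.

\bibitem{KS} W. H. Kautz and R. C. Singleton, Nonrandom binary superimposed codes, \emph{IEEE Trans. Inform. Theory} 10 (1964), 363--377.

\bibitem{PS} P. P. Pach and Cs. S\'andor, Multiplicative bases and an Erd\H os problem, \emph{Combinatorica} 38 (2018), 1175--1203. Problem numbers refer to arXiv:1602.06724.

\end{thebibliography}

\end{document}
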